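\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{{\mathcal O}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\uEnd}{\underline{\operatorname{End}}}
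\newcommand{\uHom}{\underline{\operatorname{Hom}}}

\title{Elliptic bihamiltonian structures from \v{C}ech cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Hua and Polishchuk that the Feigin-Odesskii brackets
attached to the anticanonical divisors on a surface with an exceptional pair $(\OO,\VV)$ lie in a linear space of
compatible Poisson brackets. The proof uses neither derived geometry nor the reconstruction of an elliptic curve from its bracket.
It also shows that the non-isotriviality assumptions in their criterion for linear independence can be dropped.
\end{abstract}

\section{Introduction}

Poisson brackets on a variety are called {\it compatible} when their linear span consists of Poisson brackets,
and two linearly independent compatible brackets form a {\it bihamiltonian structure}.
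We are concerned with such structures containing the bracket on $\PP H^0(C,\xi)^*$ that Feigin and Odesskii \cite{FO}
(see also \cite{Pol}) attach to a stable bundle $\xi$ of positive degree on an elliptic curve $C$.

For line bundles, Odesskii and Wolf \cite{OW} included this bracket in a $9$-dimensional space of compatible brackets.
Hua and Polishchuk explained and generalized this in their main theorem \cite[Thm.\ 4.4]{HP}. Its first part says that
an exceptional pair $(\OO_X,\VV)$ on a surface $X$ gives a linear map $\kappa$ from $H^0(X,\om_X^{-1})$ to Poisson brackets on
$\PP H^0(X,\VV)^*$, sending the equation of a smooth curve $C$ to the bracket of $\VV|_C$. Its second part controls the kernel of
$\kappa$. The first part is deduced in \cite{HP} from a shifted Poisson structure on a relative derived stack of complexes.
The second is deduced from the theorem that the bracket determines the elliptic curve, which rests on a case by case
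study of a degeneracy locus.

Later Nordstrom and Polishchuk \cite[Sec.\ 3.3]{NP} obtained the first part from an $A_\infty$-formula,
in the case when $\VV$ is a line bundle and a smooth anticanonical divisor exists, taking the Jacobi identity for smooth curves as known.
The second part was applied to del Pezzo surfaces by Polishchuk and Rains \cite{PR}, who for this purpose
constructed non-isotrivial pencils through singular anticanonical divisors.

Our aim is to prove both parts directly (see Theorem \ref{main-thm}).
We cover the curve, which may be singular or nonreduced, by two affine open sets. The definition of the bracket then turns into a formula of
$r$-matrix type (see Lemma \ref{Cech-lem}). Differentiating this formula once gives the Jacobi identity.
The same derivative, taken at functionals of the form ``evaluate at $x\in X$'', shows that one bracket cannot come from
all members of a pencil. This leads to a stronger form of the second part: if $c_1(\VV)\cdot c_1(\om_X^{-1})>\operatorname{rk}\VV+1$,
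then $\kappa$ is injective as soon as $X$ has one smooth anticanonical divisor.
The shifted Poisson structure and the reconstruction theorem of \cite{HP} are neither used nor reproved here.
Apart from textbook algebraic geometry, we need only that simple bundles on an elliptic curve are stable
and that N\'eron-Severi groups are finitely generated.

Several of the ideas come from earlier work. Linearity of $\kappa$ is deduced from homogeneity, as in \cite[Sec.\ 4]{HP}.
For smooth curves the Jacobi identity was proved in \cite{Pol} by a \v{C}ech computation on a moduli stack of bundles with sections.
Our computation follows the usual pattern for $r$-matrix brackets \cite{STS,LM}; see \cite{BG} for $r$-matrices
arising from decompositions of sections over a curve of genus one. Lemma \ref{eval-lem} computes a part of a conormal Lie algebra.
For smooth curves these Lie algebras were found by Markarian and Polishchuk \cite[Sec.\ 2.1]{MP} in rank one, also using a covering by two open sets,
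and by Gorodetsky and Markarian \cite{GM} in any rank. The idea of using them at points of the curve to compare
different brackets is in \cite{MP}.

Section \ref{curve-sec} deals with a single curve. In Section \ref{surface-sec} we let the curve move on a surface,
prove the theorem and give two examples.

\medskip

\noindent
{\it Conventions}. The ground field $k$ has characteristic $0$. We take it to be algebraically closed, which is harmless since
the construction commutes with field extensions. Projective spaces parametrize lines.
A bundle $\VV$ is {\it exceptional} if $\End(\VV)=k$ and $\Ext^{>0}(\VV,\VV)=0$. Exceptional bundles $\OO_X$ and $\VV$ form an
{\it exceptional pair} $(\OO_X,\VV)$ if $H^*(X,\VV^\vee)=0$. We write $\VV_x$ for the fiber at $x$.

\section{Feigin-Odesskii brackets on Gorenstein curves}\label{curve-sec}

Throughout this section $C$ is a projective Gorenstein curve with $\om_C\simeq\OO_C$, possibly reducible or nonreduced,
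and $\xi$ is a vector bundle of constant positive rank with $\End(\xi)=k$. In particular, $H^0(C,\OO_C)=k$.
We set $W=H^0(C,\xi)$ and fix an isomorphism $\tau:H^1(C,\OO_C)\to k$, which amounts to trivializing $\om_C$.
By Serre duality, the pairing $\lan\phi,s\ran=\tau(\phi s)$ identifies $H^1(C,\xi^\vee)$ with $W^*$, and
$\tau\circ\tr:H^1(C,\uEnd(\xi))\to k$ is an isomorphism.

\subsection{Formula for the bracket in terms of cocycles}

A nonzero $\phi\in W^*$ defines an extension $0\to\OO_C\to E\to\xi\to 0$. We view $\xi^\vee=\uHom(\xi,\OO_C)$ as a subbundle
of $\uEnd(E)$ and set $Q=\uEnd(E)/\xi^\vee$. Let
$$\alpha:H^0(C,Q)\to W, \qquad \delta:H^0(C,Q)\to H^1(C,\xi^\vee)=W^*$$
be the map induced by $\uEnd(E)\to\uHom(\OO_C,\xi)$ and the connecting homomorphism. We define a map from the cotangent
space to the tangent space of $\PP W^*$ at $\lan\phi\ran$ by
\begin{equation}\label{def-eq}
\Pi_\phi:\phi^\perp\to W^*/\lan\phi\ran, \qquad \Pi_\phi\circ\alpha\equiv\delta \mod \lan\phi\ran,
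\end{equation}
and write $\Pi_\phi(s,t)=\lan\Pi_\phi(s),t\ran$. Lemma \ref{Cech-lem} will show that this makes sense.
For an elliptic curve, \eqref{def-eq} is the definition of the Feigin-Odesskii bracket used in \cite[Sec.\ 2.1]{HP}:
the trace form identifies $Q$ with the dual of the bundle of endomorphisms of $E$ preserving $\OO_C$.

Cover $C$ by two affine open sets $U_+$ and $U_-$, for example by the complements of two disjoint finite hyperplane sections.
We can arrange that $U_-$ misses a given point. Set $U=U_+\cap U_-$. Classes in $H^1$ are represented by sections over $U$,
modulo differences $a_+-a_-$ of sections over $U_\pm$. In particular, $\tau$ becomes a functional on $\OO(U)$ vanishing on $\OO(U_\pm)$.

All our computations take place in the algebra of $2\times 2$ block matrices
$$A=\Gamma(U,\uEnd(\OO_C\oplus\xi)),\qquad\text{with the form}\qquad (a,b)=\tau(\tr(ab)).$$
This form is symmetric and satisfies $([a,b],c)=(a,[b,c])$.
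We place cocycles $\phi\in Z:=\Gamma(U,\xi^\vee)$ in the upper right block and sections $s\in W$ in the lower left block, so that
$(\phi,s)=\lan\phi,s\ran$. We use the same letter for a cocycle and its class.
Let $\fg_\pm\subset A$ be the images of $\Gamma(U_\pm,\OO_C\oplus\uEnd(\xi))$ in the block diagonal matrices.
These are isotropic subalgebras, and $\fg_+\cap\fg_-$ is spanned by $1$ and $e=\diag(1,0)$.

\begin{definition}
An element $\rho\in A$ is a {\it partner} of $\mu\in A$ if $\rho+\frac12\mu\in\fg_+$ and $\rho-\frac12\mu\in\fg_-$.
\end{definition}

Equivalently, $\mu=u_+-u_-$ and $\rho=\frac12(u_++u_-)$ with $u_\pm\in\fg_\pm$. So a partner exists exactly when $\mu\in\fg_++\fg_-$, and it is
unique modulo $\lan 1,e\ran$. If $\rho_i$ is a partner of $\mu_i$ for $i=1,2,3$, then
\begin{gather}
(\rho_1,\mu_2)+(\mu_1,\rho_2)=0, \label{skew-eq}\\
\sum_{\mathrm{cyc}}([\rho_1,\rho_2],\mu_3)+\tfrac14([\mu_1,\mu_2],\mu_3)=0. \label{YB-eq}
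\end{gather}
Indeed, the forms $(a,b)$ and $([a,b],c)$ vanish on the elements $\rho_i+\frac12\mu_i$ and also on the elements $\rho_i-\frac12\mu_i$,
and we subtract one equation from the other. Identity \eqref{YB-eq} is a form of the modified classical Yang-Baxter equation of \cite{STS}.

\begin{lemma}\label{Cech-lem}
The map $\Pi_\phi$ is well defined and skew-symmetric. For any cocycle $\phi$ with nonzero class and any $s,t\in\phi^\perp$,
the element $[\phi,s]$ has a partner $\rho$, and
$$\Pi_\phi(s)\equiv[\rho,\phi] \mod\lan\phi\ran, \qquad \Pi_\phi(s,t)=(\rho,[\phi,t]).$$
\end{lemma}

\begin{proof}
For $s\in W$ set $\mu=[\phi,s]=\diag(\phi s,-s\phi)$. Its class in $H^1(\OO_C)\oplus H^1(\uEnd(\xi))=k^2$ is
$(\lan\phi,s\ran,-\lan\phi,s\ran)$. Hence, $\mu$ has a partner if and only if $s\in\phi^\perp$.

The bundle $E$ is glued from copies of $\OO_C\oplus\xi$ on $U_\pm$ by the matrix $1+\phi$. For a block diagonal $u_-$ we have
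$$(1+\phi)(s+u_-)(1-\phi)=s+(u_-+\mu)-([u_-,\phi]+\phi s\phi),$$
where the three summands are lower left, diagonal and upper right, respectively. Thus, a global section of $Q$ is a pair of matrices
$s+u_\pm$ over $U_\pm$, with $s\in W$, $u_\pm$ block diagonal and $u_+-u_-=\mu$ on $U$.
The map $\alpha$ sends it to $s$, so the image of $\alpha$ is $\phi^\perp$. Since $[\mu,\phi]=2\phi s\phi$, the map $\delta$ sends it to
$$[u_-,\phi]+\phi s\phi=[\rho,\phi], \qquad \rho=u_-+\tfrac12\mu.$$
Another choice of the partner changes this by a multiple of $[e,\phi]=\phi$. So $\Pi_\phi$ is well defined and is given by the
first formula. The second follows by invariance of the form, and it is skew-symmetric by \eqref{skew-eq}.
\end{proof}

\subsection{The Jacobi identity}

We regard a local regular function $F$ on $\PP W^*$ as a homogeneous function of degree $0$ on an open subset of $W^*$, and hence as a function of the
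cocycle $\phi\in Z$. Its differential $dF$ at $\phi$ lies in $\phi^\perp\subset W$, and its Hessian $F''$ at $\phi$ is a symmetric form on $W^*$. Set
$$\{F,G\}=\Pi_\phi(dF,dG), \qquad \mu_F=[\phi,dF].$$
For $\psi\in Z$ we denote by $\pa_\psi$ the derivative in the direction $\psi$.

\begin{lemma}\label{der-lem}
The bivector field $\Pi$ on $\PP W^*$ is regular. Fix $\phi$, choose any partners $\rho_F,\rho_G$ of $\mu_F,\mu_G$ at $\phi$, and
set $v_F=[\rho_F,\phi]$, $v_G=[\rho_G,\phi]$. Then at $\phi$ one has
\begin{equation}\label{der-eq}
\pa_\psi\{F,G\}=([\rho_F,\psi],dG)-([\rho_G,\psi],dF)+G''(v_F,\psi)-F''(v_G,\psi).
\end{equation}
\end{lemma}

\begin{proof}
Choose a linear map $R:\fg_++\fg_-\to A$ sending every element to a partner of it. Then $\{F,G\}=(R\mu_F,\mu_G)$.
When $\phi$ varies in a finite-dimensional subspace of $Z$, the maps $\mu_F,\mu_G$ are regular, homogeneous of degree $0$, and take values in a
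finite-dimensional subspace of $\fg_++\fg_-$. This proves regularity and allows us to differentiate. By \eqref{skew-eq},
$$\pa_\psi\{F,G\}=(\rho_F,\pa_\psi\mu_G)-(\rho_G,\pa_\psi\mu_F).$$
Now substitute $\pa_\psi\mu_G=[\psi,dG]+[\phi,\pa_\psi dG]$, do the same for $F$, and use invariance of the form.
\end{proof}

\begin{prop}\label{Jacobi-prop}
The bivector field $\Pi$ is Poisson.
\end{prop}

\begin{proof}
Given $F_1,F_2,F_3$, write $s_i=dF_i$, and let $\mu_i,\rho_i,v_i$ be as above. By Lemma \ref{Cech-lem},
$\{F_3,\{F_1,F_2\}\}=\pa_{v_3}\{F_1,F_2\}$. Apply \eqref{der-eq} and sum cyclically. The Hessians cancel by symmetry.
Collecting the remaining terms according to the $s_i$ they contain and using \eqref{YB-eq}, we get
\begin{align*}
\sum_{\mathrm{cyc}}\{F_3,\{F_1,F_2\}\}&=\sum_{\mathrm{cyc}}\bigl([\rho_2,[\rho_1,\phi]]-[\rho_1,[\rho_2,\phi]],\,s_3\bigr)\\
&=-\sum_{\mathrm{cyc}}([\rho_1,\rho_2],\mu_3)=\tfrac14([\mu_1,\mu_2],\mu_3).
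\end{align*}
This is zero, since for any order of the indices
$$\tr(\mu_a\mu_b\mu_c)=(\phi s_a)(\phi s_b)(\phi s_c)-\tr(s_a\phi\, s_b\phi\, s_c\phi)=0.$$
\end{proof}

\subsection{The bracket near an evaluation functional}

For $x\in C$ let $W_x\subset W$ be the space of sections vanishing at $x$. Such a section $s$ has a well defined derivative $d_xs:T_xC\to\xi_x$.
For $\ell\in\xi_x^*$ define $\phi_{x,\ell}\in W^*$ by $s\mapsto\ell(s(x))$.

\begin{lemma}\label{eval-lem}
Let $x$ be a smooth point of $C$, and assume that $\phi=\phi_{x,\ell}$ is nonzero.

\noindent
(i) One has $W_x\subset\ker\Pi_\phi$.

\noindent
(ii) There is a nonzero $\nu\in T_xC$ with the following property. If $s=dF$ and $t=dG$ at $\phi$ both lie in $W_x$, then at $\phi$
$$d\{F,G\}=\la(t)s-\la(s)t, \qquad\text{where } \la(s)=\ell(d_xs(\nu)).$$
\end{lemma}

\begin{proof}
Choose the covering so that $x\notin U_-$. Since $H^1(\OO_C(x))=H^0(\OO_C(-x))^*=0$, the connecting map $\OO_C(x)|_x\to H^1(\OO_C)$ is an isomorphism.
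Hence, for a suitably scaled local parameter $z$ at $x$ we have $\tau(g)=(zg)(x)$ for all $g\in\Gamma(U_+,\OO_C(x))$. Let $\nu=\pa/\pa z$.
We can then represent $\phi_{x,\ell}$ by any $\phi\in\Gamma(U_+,\xi^\vee(x))$ with $(z\phi)(x)=\ell$.

For $s\in W_x$ the matrix $[\phi,s]$ is regular on $U_+$, and $(\phi s)(x)=\la(s)$. So
$$\rho_s=\tfrac12[\phi,s]-\la(s)e$$
is a partner of $[\phi,s]$. The cocycle $[\rho_s,\phi]=(\phi s-\la(s))\phi$ is regular on $U_+$, so its class in $W^*$ is zero. This proves (i).
It also shows that with the partners $\rho_s,\rho_t$ the Hessian terms in \eqref{der-eq} vanish. Finally,
$$([\rho_s,\psi],t)=\tfrac12\tau\bigl((\phi s)(\psi t)+(\psi s)(\phi t)\bigr)-\la(s)\lan\psi,t\ran.$$
The first summand is symmetric in $s$ and $t$, so \eqref{der-eq} becomes $\pa_\psi\{F,G\}=\lan\psi,\la(t)s-\la(s)t\ran$.
\end{proof}

\section{Compatible brackets from anticanonical divisors}\label{surface-sec}

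We can now prove the theorem of Hua and Polishchuk, in the following form.

\begin{theorem}\label{main-thm}
Let $X$ be a smooth projective surface such that $H^{>0}(X,\OO_X)=0$ and $S:=H^0(X,\om_X^{-1})$ has dimension at least $2$.
Let $(\OO_X,\VV)$ be an exceptional pair, where $\VV$ is a vector bundle of rank $r$ with $d:=c_1(\VV)\cdot c_1(\om_X^{-1})>0$. Set $W=H^0(X,\VV)$.

\noindent
(i) There is a natural linear map
$$\kappa:S\to H^0(\PP W^*,{\textstyle\bigwedge}^2T)$$
all of whose values are Poisson, and hence compatible. If $\si\in S$ has smooth zero divisor $C$, then $\kappa(\si)$ is the Feigin-Odesskii bracket of $\VV|_C$.

\noindent
(ii) If $d>r+1$ and $X$ has a smooth anticanonical divisor, then $\kappa$ is injective. In particular, for each smooth anticanonical
divisor $C$ the bracket of $\VV|_C$ is part of a bihamiltonian structure.
\end{theorem}

\begin{remark}
Part (i) is \cite[Thm.\ 4.4(i)]{HP}. In \cite[Thm.\ 4.4(ii)]{HP} one assumes that $d>r+1$ and that $X$ has two non-isomorphic smooth anticanonical divisors.
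The conclusions there are that $\ker\kappa$ contains no equation of a smooth divisor, that one gets bihamiltonian structures,
and that $\kappa$ is injective if in addition each singular anticanonical divisor lies in a non-isotrivial pencil. All three follow from (ii).
\end{remark}

\subsection{Construction of $\kappa$ and its linearity}

\begin{proof}[Proof of Theorem \ref{main-thm}(i)]
Let $\si\in S\setminus 0$, and let $C=C_\si$ be its zero divisor. By adjunction, $\om_C\simeq\OO_C$.
Each of the bundles $M=\OO_X$, $\VV^\vee$, $\uEnd(\VV)$ has $H^1(X,M)=H^2(X,M)=0$. Therefore, the sequence
\begin{equation}\label{res-seq}
0\to M\ot\om_X\xrightarrow{\ \si\ }M\to M|_C\to 0,
\end{equation}
the same sequence for $M^\vee$, and Serre duality on $X$ give isomorphisms
$$H^1(C,M|_C)\simeq H^2(X,M\ot\om_X), \qquad H^0(X,M^\vee)\simeq H^0(C,M^\vee|_C).$$
Thus, $\xi=\VV|_C$ has $\End(\xi)=k$ and $H^0(C,\xi)=W$, and we get an isomorphism $\tau_\si:H^1(C,\OO_C)\to H^2(X,\om_X)=k$.
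Let $\kappa(\si)$ be the Poisson bracket that Section \ref{curve-sec} attaches to $(C,\xi,\tau_\si)$, and set $\kappa(0)=0$.
For smooth $C$ it is the Feigin-Odesskii bracket by definition.

It remains to show that for fixed $w\in W^*\setminus 0$ and $s,t\in w^\perp$ the function $g(\si)=\kappa(\si)_w(s,t)$ is linear.
Since $\dim S\ge 2$, regular functions on $S\setminus 0$ are polynomials. So it is enough to check that $g$ is homogeneous of degree $1$ and regular on $S\setminus 0$.

The connecting map of \eqref{res-seq} involves division by $\si$, so $\tau_{c\si}=c^{-1}\tau_\si$ for $c\in k^*$. Hence, when $\si$ is replaced by $c\si$,
a cocycle $\phi$ representing $w$ has to be replaced by $c\phi$, and a partner $\rho$ of $[\phi,s]$ by $c\rho$.
By Lemma \ref{Cech-lem}, $g(\si)=\tau_\si(\tr(\rho[\phi,t]))$, so $g(c\si)=c^{-1}c^2g(\si)=c\,g(\si)$.

For regularity we make the same choices with parameters. Every point of $S\setminus 0$ has an affine neighborhood $B$ such that two fixed affine open subsets
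of $X$ cover $C_\si$ for all $\si\in B$. They induce an affine covering of the universal divisor $\CC\subset X\times B$.
For our three bundles $M$, the sequence \eqref{res-seq} on $X\times B$ gives
$$H^1(\CC,M|_\CC)\simeq H^2(X,M\ot\om_X)\ot\OO(B),$$
compatibly with restriction to each $\si\in B$. For $M=\OO_X$ this combines the $\tau_\si$ into a map $\tau$ with values in $\OO(B)$.
For $M=\VV^\vee$ the right-hand side is $W^*\ot\OO(B)$, and a cocycle $\phi$ on $\CC$ with class $w\ot 1$ represents $w$ on every $C_\si$,
since connecting maps commute with multiplication by elements of $W$.
The class of $[\phi,s]$ in $H^1(\CC,\OO\oplus\uEnd(\VV))\simeq\OO(B)^2$ vanishes at every point of $B$, so it is zero.
Hence, $[\phi,s]$ has a partner $\rho$ on $\CC$, and $g|_B=\tau(\tr(\rho[\phi,t]))\in\OO(B)$.
\end{proof}

\subsection{Linear independence}

Let $X^\circ\subset X$ be the open set where $W$ generates $\VV$, and let $Y=\PP(\VV^\vee|_{X^\circ})$. The notation $W_x$, $\phi_{x,\ell}$ makes sense for
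every $x\in X$, and for $s\in W_x$ the derivative $d_xs$ is now defined on $T_xX$. Consider the morphism
$$f:Y\to\PP W^*, \qquad (x,\lan\ell\ran)\mapsto\lan\phi_{x,\ell}\ran.$$
We say that $f$ is {\it generically finite} if $Y$ is nonempty and its image has dimension $\dim Y$.
Part (ii) of the theorem splits into two statements about $f$, the second of which does not involve brackets.

\begin{prop}\label{inj-prop}
If $f$ is generically finite, then $\kappa$ is injective.
\end{prop}

\begin{proof}
Suppose that $\kappa(\si_0)=0$ with $\si_0\neq 0$. Choose $\si\in S$ not proportional to $\si_0$, and set $\Pi=\kappa(\si)$ and $h=\si/\si_0$.
Let $X'\subset X^\circ$ be the dense open set where $\si_0\neq 0$ and $dh\neq 0$, and let $Y'\subset Y$ be its preimage.
Every $x\in X'$ is a smooth point of the divisor of $\si-h(x)\si_0$, and $\kappa(\si-h(x)\si_0)=\Pi$.
So Lemma \ref{eval-lem} applies to the same bracket $\Pi$ at all points of $f(Y')$.
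By part (i) of that lemma, the subbundle $N\subset f^*T^*\PP W^*|_{Y'}$ with fibers $W_x$ lies in the kernel of $f^*\Pi$.

Since the characteristic is zero, there is a point $p=(x,\lan\ell\ran)\in Y'$ at which the cotangent map $\phi_{x,\ell}^\perp\to T_p^*Y$ of $f$ is surjective.
The image of a section $s$ under this map restricts to the covector $s(x)\in\ell^\perp$ on the fiber $\PP\VV_x^*$.
If $s(x)=0$, this image is $\ell\circ d_xs\in T_x^*X\subset T_p^*Y$. Hence, we can find $s,t\in W_x$ such that
$a=\ell\circ d_xs$ and $b=\ell\circ d_xt$ form a basis of $T_x^*X$.

Let $F,G$ be functions near $f(p)$ with differentials $s,t$ at $\phi_{x,\ell}$. View $dF,dG$ as local sections of $f^*T^*\PP W^*$, and choose
local sections $n_F,n_G$ of $N$ with the same values at $p$. Then
$$\{F,G\}\circ f=(f^*\Pi)(dF-n_F,\,dG-n_G)$$
vanishes to second order at $p$. But by Lemma \ref{eval-lem}(ii), the differential of this function at $p$ is $b(\nu)a-a(\nu)b$ for some nonzero $\nu\in T_xX$.
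This is nonzero because $a,b$ is a basis, a contradiction.
\end{proof}

\begin{prop}\label{finite-prop}
If $d>r+1$ and $X$ has a smooth anticanonical divisor $C$, then $f$ is generically finite.
\end{prop}

\begin{proof}
The bundle $\xi=\VV|_C$ on the elliptic curve $C$ is simple, hence stable, of rank $r$ and degree $d$.
By Serre duality and Riemann-Roch, a stable bundle of degree $n$ on $C$ other than $\OO_C$ has $h^1=\max(-n,0)$.
So for all $x,y\in C$, equal or not,
$$h^1(\xi(-y))=0, \qquad h^1(\xi(-x-y))=m:=\max(2r-d,0).$$
The first equality shows that $C\subset X^\circ$. Since $d\ge r+2$, either $m=0$ or $m\le r-2$.

\medskip

\noindent
{\bf Step 1.} For every $x\in C$ there is a nonzero $\ell\in\xi_x^*$ such that $\xi':=\ker(\ell:\xi\to\OO_C|_x)$ is globally generated.

For $y\in C$ let $L_y\subset\xi_x^*$ be the annihilator of the image of $H^0(\xi(-y))\to\xi_x\ot\OO_C(-y)|_x$.
The cokernel of this map is $H^1(\xi(-x-y))$, so the $L_y$ form a vector bundle of rank $m$ over $C$.
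Their union is zero if $m=0$, and has dimension at most $m+1<r$ otherwise. Take $\ell$ outside this union.
Then for every $y$ the surjection in
$$0\to\xi'(-y)\to\xi(-y)\to\OO_C(-y)|_x\to 0$$
is surjective on global sections. Hence, $H^1(\xi'(-y))=0$ for all $y$, so $\xi'$ is globally generated.

\medskip

\noindent
{\bf Step 2.} Suppose that $f$ is not generically finite. Take any $x\in C$, choose $\ell$ as in Step 1, and set $\phi=\phi_{x,\ell}$.
Let $D\subset X$ be the subscheme defined by the $r\times r$ minors of the evaluation map $\phi^\perp\ot\OO_X\to\VV$.
Since $\phi^\perp=H^0(\xi')$, the restriction of this map to $C$ has cokernel $\OO_C|_x$. So the scheme $D\cap C$ is the reduced point $x$.

The fiber $f^{-1}(\lan\phi\ran)$ projects into $D$, and does so injectively because $f$ embeds each fiber of $Y\to X^\circ$.
By our assumption and the irreducibility of $Y$, this fiber has positive dimension at $(x,\lan\ell\ran)$.
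So $D$ contains an integral projective curve $\Gamma$ through $x$. Then $\Gamma\cap C$ is also the reduced point $x$, and hence
$$\OO_X(\Gamma)|_C\simeq\OO_C(x).$$
As $x$ was arbitrary, $\Pic(X)\to\Pic(C)$ is surjective. But $H^1(X,\OO_X)=0$, so $\Pic(X)$ equals the N\'eron-Severi group and is finitely generated,
whereas $\Pic(C)$ has infinite torsion. This contradiction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}(ii)]
Injectivity follows from Propositions \ref{inj-prop} and \ref{finite-prop}. If $\si$ is an equation of $C$ and $\si'\in S$ is not proportional to $\si$,
then $\kappa(\si),\kappa(\si')$ is a bihamiltonian structure.
\end{proof}

\begin{example}
A del Pezzo surface of degree $n$ has a smooth anticanonical divisor, and $\dim S=n+1$. So every exceptional pair $(\OO_X,\VV)$ on it with $d>r+1$
gives $n+1$ linearly independent compatible brackets on $\PP^{d-1}$. In characteristic zero, this replaces the construction of non-isotrivial pencils
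in the proof of \cite[Thm.\ B]{PR}.
\end{example}

\begin{example}
Let $X$ be the Hirzebruch surface with a section $\Sigma$ of square $-n\le 0$ and a fiber $\Phi$, and let $\VV=\OO_X(\Sigma+j\Phi)$ with $j\ge\max(n,1)$.
Since $\VV^\vee$ has degree $-1$ on the fibers, $(\OO_X,\VV)$ is an exceptional pair. The bundle $\VV$ is globally generated and $c_1(\VV)^2=2j-n>0$,
so $\kappa$ is injective by Proposition \ref{inj-prop}. For $n=1,2$ we get the nine brackets that are identified in \cite[Sec.\ 5.3]{HP} with those of \cite{OW},
and whose independence is checked there using explicit formulas. For $n\ge 3$ all anticanonical divisors are singular, and we still get
$\dim S=n+6$ linearly independent compatible brackets on $\PP^{2j+1-n}$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BG} I.~Burban, L.~Galinat, {\it Torsion free sheaves on Weierstrass cubic curves and the classical Yang-Baxter equation}, arXiv:1612.04586.

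\bibitem{FO} B.~Feigin, A.~Odesskii, {\it Vector bundles on an elliptic curve and Sklyanin algebras}, Amer. Math. Soc. Transl. Ser. 2, 185 (1998), 65--84.

\bibitem{GM} L.~Gorodetsky, N.~Markarian, {\it On conormal Lie algebras of Feigin-Odesskii Poisson structures}, arXiv:2403.02805.

\bibitem{HP} Z.~Hua, A.~Polishchuk, {\it Elliptic bihamiltonian structures from relative shifted Poisson structures}, arXiv:2007.12351.

\bibitem{LM} J.-H.~Lu, V.~Mouquin, {\it Mixed product Poisson structures associated to Poisson Lie groups and Lie bialgebras}, Int. Math. Res. Not. (2017).

\bibitem{MP} N.~Markarian, A.~Polishchuk, {\it Compatible Feigin-Odesskii Poisson brackets}, arXiv:2207.07770.

\bibitem{NP} V.~Nordstrom, A.~Polishchuk, {\it Ten compatible Poisson brackets on $\PP^5$}, SIGMA 19 (2023), 059, arXiv:2301.13417.

\bibitem{OW} A.~Odesskii, T.~Wolf, {\it Compatible quadratic Poisson brackets related to a family of elliptic curves}, J. Geom. Phys. 63 (2013), 107--117.

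\bibitem{Pol} A.~Polishchuk, {\it Poisson structures and birational morphisms associated with bundles on elliptic curves}, Int. Math. Res. Not. (1998), arXiv:alg-geom/9712022.

\bibitem{PR} A.~Polishchuk, E.~Rains, {\it Exceptional pairs on del Pezzo surfaces and spaces of compatible Feigin-Odesskii brackets}, arXiv:2407.19307.

\bibitem{STS} M.~Semenov-Tian-Shansky, {\it What is a classical $r$-matrix?}, Funct. Anal. Appl. 17 (1983), 259--272.

\end{thebibliography}

\end{document}
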